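\documentclass[10pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[top=0.8in, bottom=1in, left=1.1in, right=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\X}{\mathcal X}
\newcommand{\HH}{\mathcal H}
\newcommand{\B}{\mathcal B}
\newcommand{\N}{\mathcal N}
\newcommand{\one}{\mathbf 1}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\epsilon}
\newcommand{\si}{\sigma}
\newcommand{\om}{\omega}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{A Short Proof of Low Regularity Well-posedness for the Sixth Order Boussinesq Equation in a Quarter Plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

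\begin{document}
\maketitle

\begin{abstract}
We revisit the initial-boundary-value problem for
\[
u_{tt}-u_{xx}+\beta u_{xxxx}-u_{xxxxxx}+(u^2)_{xx}=0,\qquad x,t>0,\quad \beta=\pm1,
\]
with $u$, $u_{xx}$ and $u_{xxxx}$ prescribed at $x=0$. We give a short proof of the theorem of Li, Chen, Yang and Zhang that it is locally analytically well-posed in $H^s(\R^+)$ for $-\frac34<s\le-\frac12$. An odd reflection of the nonlinearity removes the trace estimates for the Duhamel term, and a change of target norm reduces the bilinear estimate to two cases.
\end{abstract}

\section{Introduction}

This article concerns the initial-boundary-value problem (IBVP) for the sixth order Boussinesq equation,
\begin{equation}\label{sobe}
\begin{cases}
Pu+(u^2)_{xx}=0,\qquad x,t\in\R^+,\\
u(x,0)=\varphi(x),\quad u_t(x,0)=\psi''(x),\\
u(0,t)=h_1(t),\quad u_{xx}(0,t)=h_2(t),\quad u_{xxxx}(0,t)=h_3(t),
\end{cases}
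\end{equation}
where $P=\partial_t^2-\partial_x^2+\beta\partial_x^4-\partial_x^6$ and $\beta=\pm1$. Christov, Maugin and Velarde \cite{CMV} added the sixth order term to cure the instability of Boussinesq's shallow water model. The boundary data describe waves fed into a channel from one end.

On the whole line, local well-posedness in $H^s(\R)$ is due to Esfahani and Farah \cite{EF} for $s>-\frac12$ and to Esfahani and Wang \cite{EW} for $s>-\frac34$.

The half-line theory grew out of work on the KdV equation, by the Laplace transform (Bona, Sun and Zhang \cite{BSZ02,BSZ06}) and by forcing at the boundary (Colliander and Kenig \cite{CK}, Holmer \cite{Hol}). With the first method, Li, Chen and Zhang solved \eqref{sobe} for $s\ge0$ \cite{LCZ18} and then for $s>-\frac12$ \cite{LCZ20}. Li, Chen, Yang and Zhang \cite{LCYZ} reached $s>-\frac34$. They rescale the problem, extend the boundary operator by adapting \cite{BSZ06}, estimate the traces of derivatives of the Duhamel term, and prove a bilinear estimate in more than twenty subcases. The recent work of Xie and Li \cite{XL1} on the cubic equation builds on the same linear theory. Our purpose is to prove the theorem of \cite{LCYZ} without these steps.

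We first fix the spaces. Let $\la x\ra=\sqrt{1+x^2}$ and
\[
\om(\xi)=\xi\sqrt{\xi^4+\beta\xi^2+1},\qquad L(\xi,\tau)=\big\la|\tau|-|\om(\xi)|\big\ra,
\]
so that $P=\partial_t^2+\om(D)^2$ with $D=-i\partial_x$.

\begin{defi}[\cite{LCYZ}]
The spaces $X^{s,b}$ and $X^{s,b,\si}$ on $\R^2$ have the norms
\[
\|w\|_{X^{s,b}}=\|\la\xi\ra^sL^b\widehat w\|_{L^2},\qquad
\|w\|_{X^{s,b,\si}}=\|w\|_{X^{s,b}}+\|\one_{|\xi|\le1}\la\tau\ra^\si\widehat w\|_{L^2}.
\]
Their restrictions to $\R^+\times(0,T)$, with the quotient norms, are $X_T^{s,b}$ and $X_T^{s,b,\si}$. Likewise $H^s(\R^+)$ is the restriction of $H^s(\R)$, and $\X_T^{s,b,\si}=C([0,T];H^s(\R^+))\cap X_T^{s,b,\si}$.
\end{defi}

As in \cite{LCYZ}, the data are extended by zero. We therefore take them in the spaces $H_0^\nu$ of elements of $H^\nu(\R)$ supported in $[0,\infty)$, in which $C_c^\infty(\R^+)$ is dense. We write $\vec h=(h_1,h_2,h_3)$ and
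\[
\HH^s=H_0^{\frac{s+1}3}\times H_0^{\frac{s-1}3}\times H_0^{\frac{s-3}3},\qquad Y_s=H_0^s\times H_0^{s-1}\times\HH^s .
\]
The norms of negative order are not specified in \cite{LCYZ}. Remark \ref{data} shows that our choice loses nothing: with quotient norms on the data, the result follows from ours when $s<-\frac12$ and is false when $s=-\frac12$.

Let $Rf(x)=\sgn(x)f(|x|)$ be the odd extension of $f|_{\R^+}$. For $f\in H_0^\nu$ this means $f(x)-f(-x)$. For functions of $(x,t)$ put $u^\circ=\one_{t>0}Ru$. Repeated use of the jump formula
\begin{equation}\label{jump}
(Rf)''=R(f'')+2f(0)\delta',\qquad f\in C^2[0,\infty),
\end{equation}
turns \eqref{sobe} into the single equation\footnote{For a classical solution with $\psi(0)\ne0$, add $\psi(0)\delta$ to $h_3$. This does not change $h_3$ on $\R^+$.}
\begin{equation}\label{weak}
Pu^\circ+\partial_x^2(u^2)^\circ=(R\varphi)\,\delta'(t)+(R\psi)''\,\delta(t)+\B(h_1,h_2,h_3-h_1^2),
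\end{equation}
where
\[
\B(\vec h)=-2\big[h_1\delta^{(5)}(x)+(h_2-\beta h_1)\delta'''(x)+(h_3-\beta h_2+h_1)\delta'(x)\big].
\]
We call $u\in X_T^{s,\frac12}$ a \emph{solution} of \eqref{sobe} if \eqref{weak} holds in the sense of distributions on $\R\times(-\infty,T)$. Such a $u$ lies in $L^\infty_xL^2_t$ by Lemma \ref{kato}, so every term is defined. We check in Section 5 that a solution does take the five initial and boundary values.

\begin{thm}\label{main}
Let $-\frac34<s\le-\frac12$, $r>0$ and $\si_0=\frac58+\frac s6\in(\frac12,1)$. There is $T=T(r,s)>0$ with the following property. If $E:=\|(\varphi,\psi,\vec h)\|_{Y_s}\le r$, then \eqref{sobe} has exactly one solution $u$ in $X_T^{s,\frac12}$. For every $\si\in(\frac12,\si_0]$,
\[
u\in\X_T^{s,\frac12,\si}\subset C([0,T];H^s(\R^+)),\qquad \|u\|_{\X_T^{s,\frac12,\si}}\le C(s)(E+E^2),
\]
and the solution map is real analytic with values in $\X_T^{s,\frac12,\si}$.
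\end{thm}

The proof rests on two observations.

First, the boundary conditions involve only even derivatives, so odd initial data and odd forcing need no boundary correction. This is classical for odd nonlinearities (see e.g.\ \cite[Section 3]{BSZ18}). Here reflection creates the discontinuous term $R(u^2)$. Near $x=0$, however, local smoothing controls $u^2$ in a norm that involves no $x$-derivatives, and the jump does no harm.

Second, the Duhamel operator has derivatives to spare. We spend them to replace the modulation $L$ of the product by $\la\xi\ra^3+|\tau|$. The resulting norm tolerates cut-offs in $x$, and one resonance inequality covers all signs of the frequencies.

The other tools are known. The representation formula in Section 3.1 is essentially that of \cite{LCZ18}, and writing boundary data as point sources follows \cite{CK}. We cut off the decaying modes at their own length scale, as Erdo\u gan and Tzirakis do \cite{ET}, and write them as $x$-derivatives, as Himonas and Yan do \cite{HY}. The two cases of the bilinear estimate use local smoothing and the Cauchy--Schwarz inequality in the manner of Kenig, Ponce and Vega \cite{KPV93,KPV96}. Xie and Li \cite{XL2} combine similar tools for the cubic equation on the line, and suggest doing so for the quadratic one. Apart from textbook facts, the proof of Theorem \ref{main} quotes only the one-variable inequality \eqref{gtv}.

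Section 2 collects elementary estimates, Section 3 treats the linear problem, and Section 4 the bilinear estimate. Theorem \ref{main} is proved in Section 5.

\section{Preliminary}

Throughout, $s\in(-\frac34,-\frac12]$ is fixed, implicit constants depend only on $s$, and
\[
\rho=-s,\qquad \eps=\tfrac14-\tfrac\rho3\in(0,\tfrac1{12}],\qquad b=\tfrac12-\eps=\tfrac{2\rho}3+\eps,\qquad \si_0=\tfrac12+\tfrac\eps2 .
\]
We work in $\X=C_b(\R_t;H^s(\R))\cap X^{s,\frac12,\si_0}$. Restriction maps $\X$ boundedly into $\X_T^{s,\frac12,\si}$ for $\si\le\si_0$, and $X^{s,\si_0}\subset\X$ because $\si_0>\frac12$. Fix $\eta\in C_c^\infty(-2,2)$ equal to $1$ on $[-1,1]$, and a smooth $\chi$ equal to $0$ on $(-\infty,-1]$ and to $1$ on $[0,\infty)$.

For both signs of $\beta$,
\begin{equation}\label{speed}
\om'(\xi)=\frac{3\xi^4+2\beta\xi^2+1}{\sqrt{\xi^4+\beta\xi^2+1}}\sim\la\xi\ra^2,\qquad \la\om(\xi)\ra\sim\la\xi\ra^3 .
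\end{equation}
As in \cite{EF}, we compare $\om$ with $p(\xi)=\xi^3+\frac\beta2\xi$. Since $\om^2-p^2=\frac34\xi^2$, the difference $\om-p$ is bounded, and
\begin{equation}\label{poly}
L=\min_\pm\la\tau\mp\om(\xi)\ra\sim\min_\pm\la\tau\mp p(\xi)\ra .
\end{equation}
We also use that, for $0\le\gamma\le\min(\nu_1,\nu_2)$ and $\nu_1+\nu_2-\gamma>1$,
\begin{equation}\label{calc}
\int_\R\frac{dy}{\la y-a_1\ra^{\nu_1}\la y-a_2\ra^{\nu_2}}\lesssim\la a_1-a_2\ra^{-\gamma}.
\end{equation}
This holds because the larger of the two brackets is $\gtrsim\la a_1-a_2\ra$.

\begin{lem}[Local smoothing]\label{kato}
The space $X^{s,\frac12}$ embeds in $C_b(\R_x;H^{1/12}(\R_t))$. Consequently
\[
\|u\|_{L^\infty_xL^2_t}\lesssim\|u\|_{X^{s,\frac12}},\qquad
\|uv\|_{L^\infty_xL^1_t}+\|uv\|_{L^\infty_xL^{6/5}_t}\lesssim\|u\|_{X^{s,\frac12}}\|v\|_{X^{s,\frac12}} .
\]
\end{lem}

\begin{proof}
Substitute $y=|\om(\xi)|$. Since $\frac{2-2\rho}3>\frac16$, \eqref{speed} and \eqref{calc} give
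\[
\int\frac{\la\xi\ra^{2\rho}}{L}\,d\xi\lesssim\int_0^\infty\frac{dy}{\la y\ra^{(2-2\rho)/3}\la y-|\tau|\ra}\lesssim\la\tau\ra^{-1/6}.
\]
By Cauchy--Schwarz, $\|\la\tau\ra^{1/12}\int|\widehat u|\,d\xi\|_{L^2_\tau}\lesssim\|u\|_{X^{s,\frac12}}$. This gives the embedding, with continuity in $x$ by dominated convergence. The rest follows from $H^{1/12}\subset L^2\cap L^{12/5}$.
\end{proof}

\begin{lem}\label{group}
For $t_0\in\R$ and $0<T\le1$,
\[
\|\eta(t)e^{\pm it\om(D)}f\|_\X\lesssim\|f\|_{H^s},\qquad
\Big\|\eta\Big(\frac{t-t_0}T\Big)\int_{t_0}^te^{\pm i(t-t')\om(D)}g(t')\,dt'\Big\|_\X\lesssim T^{\eps/2}\|g\|_{X^{s,-b}} .
\]
\end{lem}

\begin{proof}
We bound the $X^{s,\si_0}$ norms, using $L\le\la\tau\mp\om(\xi)\ra$. The first estimate is then immediate. For the second, take $t_0=0$ by translation. By \cite[Lemma 2.1]{GTV}, for $0\le b<\frac12$, $0\le\si\le1-b$ and $0<T\le1$,
\begin{equation}\label{gtv}
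\Big\|\eta(t/T)\int_0^tG(t')\,dt'\Big\|_{H^\si(\R)}\lesssim T^{1-b-\si}\|G\|_{H^{-b}(\R)} .
\end{equation}
Apply this with $\si=\si_0$ to $G=e^{\mp it\om(\xi)}\mathcal F_xg(\xi,t)$, multiply by $\la\xi\ra^s$, and take the $L^2_\xi$ norm.
\end{proof}

\section{Linear problems}

\subsection{Linear Representations}

Let $S(t)=\sin(t\om(D))/\om(D)$. This operator preserves the Schwartz class and parity.

\begin{lem}\label{uniq}
If $U\in\mathcal S'(\R^2)$ vanishes for $t<0$ and $PU=0$ for $t<T$, then $U=0$ for $t<T$.
\end{lem}

\begin{proof}
For $g\in C_c^\infty(\R\times(-\infty,T))$ let $\zeta(t)=\chi(t+1)\int_t^\infty S(t'-t)g(t')\,dt'$. This Schwartz function vanishes for $t\ge T'$ with some $T'<T$, and $P\zeta=g$ for $t>-1$. Hence $\la U,g\ra=\la PU,\zeta\ra=0$.
\end{proof}

The initial data and a forcing term $f\in L^\infty_xL^1_t$ are handled by
\[
V=\cos(t\om(D))R\varphi+S(t)(R\psi)'',\qquad I_{t_0}f=\int_{t_0}^tS(t-t')\,\partial_x^2Rf(t')\,dt',
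\]
where the integral converges in $\mathcal S'(\R_x)$. Both are odd in $x$, and
\begin{equation}\label{duh}
P(\one_{t>0}V)=(R\varphi)\delta'(t)+(R\psi)''\delta(t),\qquad P(\one_{t>0}I_0f)=\partial_x^2f^\circ .
\end{equation}

For the boundary data, take $\vec h\in C_c^\infty(\R^+)^3$ and let $Z(t)=\int_{-\infty}^tS(t-t')\B(\vec h(t'))\,dt'$. Then $Z$ is bounded in $H^{-3}(\R)$, vanishes for $t<0$, and solves $PZ=\B(\vec h)$. For $\re\lambda>0$, its Laplace transform is the unique tempered solution of $(\lambda^2+\om(D)^2)\widetilde Z=\B(\widetilde h_1,\widetilde h_2,\widetilde h_3)$. The roots $k_1,k_2,k_3$ of
\[
k^3-\beta k^2+k=\lambda^2
\]
avoid $(-\infty,0]$, so $k_j=\kappa_j^2$ with $\re\kappa_j>0$. When they are distinct, \eqref{jump} shows that
\begin{equation}\label{vander}
\widetilde Z=R\sum_{j=1}^3c_je^{-\kappa_jx},\qquad\text{where}\quad\sum_{j=1}^3c_jk_j^{l-1}=\widetilde h_l(\lambda),\quad l=1,2,3 .
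\end{equation}
On the imaginary axis write $\lambda=i\tau$, $\tau=\om(\mu)$ and $m=\la\mu\ra$. There the roots are
\[
k_1=-\mu^2,\qquad k_{2,3}=\tfrac12\Big(\mu^2+\beta\pm i\sqrt{3\mu^4+2\beta\mu^2+3}\Big).
\]
Since $|\im k_{2,3}|\sim|k_{2,3}|\sim m^2$, we have for every real $\mu$
\begin{equation}\label{roots}
|k_i-k_j|\sim m^2\quad(i\ne j),\qquad \re\kappa_{2,3}\sim|\kappa_{2,3}|\sim m .
\end{equation}
Moreover $\kappa_1\to i\mu$ as $\re\lambda\downarrow0$, because $\om'(\mu)>0$. Multiple roots occur for only finitely many $\lambda$, and for large $\lambda$ the $k_j$ are asymptotic to the three cube roots of $\lambda^2$. So the $c_j$ are continuous and rapidly decreasing on some strip $0\le\re\lambda\le c$. Letting $\re\lambda\downarrow0$ in the inversion formula, we obtain
\begin{equation}\label{rep}
Z=R(Z_1+Z_2+Z_3),\qquad Z_j(x,t)=\frac1{2\pi}\int_\R e^{i\tau t-\kappa_jx}c_j\,d\tau\quad(x>0).
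\end{equation}

\subsection{Linear Estimates}

Since $\xi^2/|\om(\xi)|\lesssim\la\xi\ra^{-1}$, Lemma \ref{group} gives
\begin{equation}\label{init}
\|\eta(t)V\|_\X\lesssim\|\varphi\|_{H^s}+\|\psi\|_{H^{s-1}} .
\end{equation}

\begin{pro}\label{bdr}
There is a bounded linear map $\Phi:\HH^s\to\X$ such that $P(\Phi\vec h)^\circ=\B(\vec h)$ for $t<1$.
\end{pro}

\begin{proof}
The identity passes to limits by Lemma \ref{kato}, so we may take $\vec h\in C_c^\infty(\R^+)^3$. It suffices to extend each $Z_j$ from $\R^+\times(0,1)$ to an element of $\X$, linearly and boundedly in $\vec h$. By \eqref{vander}, \eqref{roots} and Cramer's rule, $|c_j|\lesssim|\widehat h_1|+m^{-2}|\widehat h_2|+m^{-4}|\widehat h_3|$. As $\la\tau\ra\sim m^3$ and $d\tau\sim m^2d\mu$,
\begin{equation}\label{coef}
\|m^{s+2}c_j\|_{L^2_\mu}\sim\|m^{s+1}c_j\|_{L^2_\tau}\lesssim\|\vec h\|_{\HH^s}.
\end{equation}
The term $Z_1$ is the free wave $e^{-it\om(D)}f$ with $\widehat f(-\mu)=\om'(\mu)c_1$. So Lemma \ref{group} and \eqref{coef} bound $\eta(t)Z_1$ in $\X$.

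For $j=2,3$ we drop the index and extend $Z_j$ by
\[
w(x,t)=-\frac1{2\pi}\int e^{i\tau t}\,\frac c\kappa\,\partial_x\big[\chi(mx)e^{-\kappa x}\big]\,d\tau .
\]
By \eqref{roots}, the functions $\chi(y)e^{-\kappa y/m}$ form a bounded subset of $\mathcal S(\R)$. Hence
\[
|\widehat w|\lesssim|c|\,\frac{|\xi|}{m^2}\,\la\xi/m\ra^{-4},\qquad\text{and so}\qquad
\la\xi\ra^s|\widehat w|\lesssim m^{s-1}|c|\,\la\xi/m\ra^{-3}.
\]
Since $L\lesssim m^3\la\xi/m\ra^3$ and $3\si_0-2\le s+1$, integration in $\xi$ gives $\|w\|_{X^{s,\frac12,\si_0}}\lesssim\|m^{s+1}c\|_{L^2_\tau}$. Also
\[
\la\xi\ra^s\int|\widehat w|\,d\tau\lesssim\int\frac{m^{s+2}|c|}{|\mu|+|\xi|}\,d\mu .
\]
By Hilbert's inequality, the right side has $L^2_\xi$ norm $\lesssim\|m^{s+2}c\|_{L^2_\mu}$. With dominated convergence, this bounds $w$ in $C_b(\R_t;H^s)$. Now use \eqref{coef}.
\end{proof}

We measure the forcing with the norm
\[
\|g\|_\N=\|\la\xi\ra^{-1}L_0^{-b}\,\widehat g\|_{L^2},\qquad L_0=\la\xi\ra^3+|\tau| .
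\]

\begin{pro}\label{force}
For $f\in L^\infty_xL^1_t$, $t_0\in\R$ and $0<T\le1$,
\[
\Big\|\eta\Big(\frac{t-t_0}T\Big)I_{t_0}f\Big\|_\X\lesssim T^{\eps/2}\big(\|f_x\|_\N+\|f\|_{L^\infty_xL^{6/5}_t}\big).
\]
\end{pro}

\begin{proof}
By mollifying, we may assume that $f$ is smooth in $t$. Write
\[
\partial_x(\one_{x>0}f)=\chi f_x+\chi'f-\partial_x(\one_{x<0}\chi f),\qquad\chi=\chi(x).
\]
Multiplication by $\chi$ is bounded on $\N$, because it is bounded on the dual space $L^2_tH^{1+3b}_x\cap H^b_tH^1_x$. If $g$ is $\chi'f$ or $\one_{x<0}\chi f$, then $g$ is supported in $-1\le x\le0$. Since $L^{6/5}\subset H^{-1/3}\subset H^{-b}$,
\[
\|g\|_\N+\|g_x\|_\N\lesssim\|g\|_{L^2_xH^{-b}_t}\lesssim\|f\|_{L^\infty_xL^{6/5}_t}.
\]
As $\N$ is invariant under $x\mapsto-x$, we conclude that $\|\partial_xRf\|_\N\lesssim\|f_x\|_\N+\|f\|_{L^\infty_xL^{6/5}_t}$.

Next, $L_0\lesssim\la\xi\ra^3L$ and $s+3b\le1$, so
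\[
\la\xi\ra^sL^{-b}\,\frac{\xi}{\om(\xi)}\lesssim\la\xi\ra^{s-2+3b}L_0^{-b}\le\la\xi\ra^{-1}L_0^{-b}.
\]
Thus $D/\om(D)$ maps $\N$ into $X^{s,-b}$, and Lemma \ref{group} finishes the proof.
\end{proof}

\section{Bilinear estimate}

\begin{thm}\label{bilinear}
For all $u,v\in X^{s,\frac12}$ one has $\|(uv)_x\|_\N\lesssim\|u\|_{X^{s,\frac12}}\|v\|_{X^{s,\frac12}}$.
\end{thm}

\begin{proof}
By Lemma \ref{kato} and density we may take $u,v\in\mathcal S(\R^2)$. Write $(\xi,\tau)=(\xi_1,\tau_1)+(\xi_2,\tau_2)$ and
\[
L_j=L(\xi_j,\tau_j)\quad(j=1,2),\qquad M=\max(\la\xi_1\ra,\la\xi_2\ra),\qquad a=|\xi|/\la\xi\ra .
\]
Let $f_1=\la\xi\ra^sL^{1/2}|\widehat u|$ and $f_2=\la\xi\ra^sL^{1/2}|\widehat v|$. We must bound
\begin{equation}\label{conv}
\frac a{L_0^b}\iint|\widehat u(\xi_1,\tau_1)|\,|\widehat v(\xi_2,\tau_2)|\,d\xi_1d\tau_1
\end{equation}
in $L^2_{\xi,\tau}$ by $\|f_1\|_{L^2}\|f_2\|_{L^2}$. The resonance inequality is
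\begin{equation}\label{res}
|\xi|M^2\lesssim L_0+L_1+L_2 .
\end{equation}
If $\xi_1\xi_2\ge0$, it holds because $M\le\la\xi\ra$. Otherwise $\big||\xi_1|-|\xi_2|\big|=|\xi|$, and integrating \eqref{speed} gives
\[
|\xi|M^2\lesssim\big||\om(\xi_1)|-|\om(\xi_2)|\big|\le L_1+L_2+\big||\tau_1|-|\tau_2|\big|\le L_1+L_2+|\tau| .
\]
We split the integral according to which of $L_0,L_1,L_2$ is largest. By symmetry there are two cases.

\medskip
\noindent\textbf{Case 1.} $L_1$ is largest. Since $a\le|\xi|^{\rho/2}$, \eqref{res} gives $a\la\xi_1\ra^\rho\lesssim L_1^{\rho/2}\le L_1^{1/2}L_0^{-1/8}$. So this part of \eqref{conv} is $\lesssim\la\tau\ra^{-b-1/8}(f_1*|\widehat v|)$. Let $F$ and $G$ be the inverse Fourier transforms of $f_1$ and $|\widehat v|$. By Plancherel's theorem in $x$ and Lemma \ref{kato},
\[
\sup_\tau\big\|f_1*|\widehat v|\big\|_{L^2_\xi}\lesssim\|FG\|_{L^2_xL^1_t}\le\|F\|_{L^2}\|G\|_{L^\infty_xL^2_t}\lesssim\|f_1\|_{L^2}\|f_2\|_{L^2}.
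\]
This suffices, as $b+\frac18>\frac12$.

\medskip
\noindent\textbf{Case 2.} $L_0$ is largest. By Cauchy--Schwarz it is enough to bound
\[
J=\frac{a^2}{L_0^{2b}}\iint_{L_1,L_2\le L_0}\frac{M^{4\rho}}{L_1L_2}\,d\xi_1d\tau_1
\]
uniformly in $(\xi,\tau)$. Put $\xi_{1,2}=\frac\xi2\pm y$. Then $M\lesssim\la\xi\ra\la y\ra$, so \eqref{res} gives $aM^3\lesssim|\xi|M^2\la y\ra\lesssim L_0\la y\ra$. Because $a\le1$ and $\frac{4\rho}3=2b-2\eps<1$,
\[
aM^{4\rho}\le(aM^3)^{4\rho/3}\lesssim L_0^{2b-2\eps}\la y\ra\le L_0^{2b}(L_1L_2)^{-\eps}\la y\ra .
\]
Integrating in $\tau_1$ by \eqref{poly} and \eqref{calc}, we get
\[
J\lesssim\iint\frac{a\la y\ra}{(L_1L_2)^{1+\eps}}\,d\tau_1dy\lesssim\sum_{\Omega}\sum_\pm\int\frac{a\la y\ra\,dy}{\la\tau\pm\Omega(y)\ra^{1+\eps}},
\]
where $\Omega$ runs over the two polynomials
\[
p(\xi_1)+p(\xi_2)=3\xi y^2+2p(\xi/2),\qquad p(\xi_1)-p(\xi_2)=2y^3+(\tfrac32\xi^2+\beta)y .
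\]
The interval $|y|\le1$ contributes $O(1)$. On each of the two remaining half-lines $|\Omega'(y)|\ge a\la y\ra$, so we may take $\Omega$ as the variable of integration. Hence $J\lesssim1$.
\end{proof}

\section{Local Well-posedness}

\begin{proof}[Proof of Theorem \ref{main}]
Let $Q_{t_0,T}(u,v)=-\eta(\frac{t-t_0}T)I_{t_0}(uv)$. By Proposition \ref{force}, Theorem \ref{bilinear} and Lemma \ref{kato},
\begin{equation}\label{Q}
\|Q_{t_0,T}(u,v)\|_\X\le C_1T^{\eps/2}\|u\|_{X^{s,\frac12}}\|v\|_{X^{s,\frac12}},\qquad t_0\in\R,\quad 0<T\le1 .
\end{equation}

\noindent\emph{Existence and analyticity.} Since $h_1\in L^2$, we have $h_1^2\in L^1\subset H^{\frac{s-3}3}$. By \eqref{init} and Proposition \ref{bdr},
\[
z=\eta(t)V+\Phi(h_1,h_2,h_3-h_1^2)\in\X
\]
is a continuous quadratic polynomial in the data, with $\|z\|_\X\le C_0(E+E^2)$. Choose $T\le1$ so that $8C_0C_1T^{\eps/2}(r+r^2)\le1$, and put $Q=Q_{0,T}$. We solve $u=z+Q(u,u)$ by the usual power series (cf.\ \cite{BT}):
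\[
u=\sum_{n\ge1}u_n,\qquad u_1=z,\qquad u_n=\sum_{k=1}^{n-1}Q(u_k,u_{n-k}).
\]
The term $u_n$ is a sum of at most $4^{n-1}$ expressions (a Catalan number), each $n$-linear in $z$ with norm at most $(C_1T^{\eps/2})^{n-1}$. So the series defines an analytic function of $z$ on the ball $4C_1T^{\eps/2}\|z\|_\X<1$, and $\|u\|_\X\le2\|z\|_\X$ for our data. By \eqref{duh} and Proposition \ref{bdr}, $u$ satisfies \eqref{weak} for $t<T$. Restricting to $\R^+\times(0,T)$ gives existence, the bound and analyticity.

\medskip
\noindent\emph{Uniqueness.} Let $u,v\in X_T^{s,\frac12}$ be solutions with the same data that agree for $0<t<t_0$, where $0\le t_0<T$. Let $t_1=t_0+\ell\le T$. Take extensions $e,d\in X^{s,\frac12}$ of $u+v$ and of $(u-v)|_{\R^+\times(0,t_1)}$, respectively. Since $R(ed)=0$ for $0<t<t_0$, we have $I_{t_0}(ed)=I_0(ed)$, and this function vanishes for $0<t<t_0$. By \eqref{weak}, \eqref{duh} and Lemma \ref{uniq},
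\[
u-v=Q_{t_0,\ell}(e,d)\quad\text{on }\R^+\times(0,t_1).
\]
Applying \eqref{Q} and taking the infimum over $d$, we find
\[
\|u-v\|_{X_{t_1}^{s,\frac12}}\le C_1\ell^{\eps/2}\|e\|_{X^{s,\frac12}}\|u-v\|_{X_{t_1}^{s,\frac12}} .
\]
So $u=v$ up to time $t_1$ whenever $\ell$ is below a threshold that does not depend on $t_0$. Finitely many steps cover $(0,T)$. In particular, real data give a real solution.

\medskip
\noindent\emph{Initial and boundary values.} By \eqref{weak}, the differential equation holds in $\R^+\times(0,T)$. For $\zeta\in C_c^\infty(\R^+)$, the function $Y(t)=\int u^\circ\zeta\,dx$ vanishes for $t<0$, and $Y''-\la\varphi,\zeta\ra\delta'-\la\psi'',\zeta\ra\delta$ is integrable. Hence $u\to\varphi$ and $u_t\to\psi''$ in $\mathcal D'(\R^+)$ as $t\downarrow0$.

For $\zeta\in C_c^\infty(0,T)$, put $y=\int u\zeta\,dt$ and $g=\int u^2\zeta\,dt$. These are continuous on $[0,\infty)$ by Lemma \ref{kato}. The equation says that $q=y^{(4)}-\beta y''+y-g$ satisfies $q''=\int u\zeta''dt$. So $q\in C^2[0,\infty)$ and $y\in C^4[0,\infty)$. By \eqref{jump}, applied to $y$, $y''$ and $q$, the left side of \eqref{weak} tested against $\zeta$ equals
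\[
\B\big(y(0),\,y''(0),\,y^{(4)}(0)-g(0)\big).
\]
Comparing with the right side gives first $u(0,\cdot)=h_1$, and therefore $g(0)=\la h_1^2,\zeta\ra$. It then gives $u_{xx}\to h_2$ and $u_{xxxx}\to h_3$ in $\mathcal D'(0,T)$ as $x\downarrow0$.
\end{proof}

The last computation also shows the converse: the differential equation and these five limits imply \eqref{weak} away from the corner $(0,0)$. The following remark, which the proof does not use, explains our convention for the data.

\begin{rem}\label{data}
(a) Let $-\frac34<s<-\frac12$. Each index $\nu$ occurring in $Y_s$ satisfies $\nu<\frac12$ and $\nu+\frac12\notin\mathbb Z$. For such $\nu$ the restriction map $H_0^\nu\to H^\nu(\R^+)$ is onto, by \cite[Chapter 1, Theorem 11.4]{LM} and duality. Any bounded linear right inverse is an extension by zero. Once one is fixed, Theorem \ref{main} holds word for word for data in the spaces $H^\nu(\R^+)$ with their quotient norms. Uniqueness requires some such convention at the corner: the datum $h_3=\delta$ produces a nonzero solution all of whose data vanish on $\R^+$.

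(b) For $s=-\frac12$ and quotient norms, no solution map sending $0$ to $0$ is continuous, whatever the convention at the corner. Let $g_n=(t\log n)^{-1}\one_{(n^{-2},n^{-1})}$. Then $g_n\to\delta$ in $\mathcal D'(\R)$. But $g_n\to0$ in $H^{-1/2}(\R^+)$, by duality and Hardy's inequality $\|t^{-1/2}\zeta\|_{L^2}\lesssim\|\zeta\|_{H^{1/2}(\R)}$ for $\zeta\in C_c^\infty(\R^+)$.

Suppose that $u_n\to0$ in $\X_T^{s,\frac12,\si}$, with $T\le1$, and that $u_n$ satisfies \eqref{weak} away from the corner, with $h_2=g_n$ and the other data zero. Put $v_n=\Phi(0,g_n,0)+Q_{0,T}(u_n,u_n)-u_n$. Then $Pv_n^\circ$ is supported at the origin and tends to $\B(0,\delta,0)$. The distributions $Pv^\circ$, $v\in\X_T^{s,\frac12,\si}$, that are supported at the origin have order at most six, so they form a finite-dimensional and hence closed space. Thus $Pv^\circ=\B(0,\delta,0)$ for some such $v$. By Lemma \ref{uniq}, $v^\circ(t)=-2S(t)(\delta'''-\beta\delta')$ for $0<t<T$, and this is not in $H^{-1/2}(\R)$. That is a contradiction, because $v(t)\in H^{-1/2}(\R^+)\cap L^2(0,1)$ for almost every $t$.
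\end{rem}

\end{document}
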